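\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Tr}{Tr}

\title{On the rationality of local solubility densities of superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

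\begin{document}

\begin{abstract}
Let $\rho_{m,d}(p)$ be the probability that $y^m=f(x,z)$ has a $\Q_p$-point, where $f$ is a random binary form over $\Z_p$ of degree $d$ divisible by $m$. Beneish and Keyes showed that two rational functions of $p$ describe $\rho_{3,6}(p)$ for all large $p$. We give an exact recursive formula for every $(m,d)$ and every $p\nmid m$, and we prove that finitely many rational functions suffice if and only if $m$ is prime or $d\le 10$. In all other cases the density involves Jacobi sums or Fourier coefficients of cusp forms. We also determine the limit, as $d\to\infty$, of the proportion of everywhere locally soluble curves.
\end{abstract}

\maketitle

\section{Introduction}

A variety over $\Q$ can have a rational point only if it is \emph{everywhere locally soluble}, meaning that it has a point over each completion of $\Q$. In many families the proportion of members with this property is a product of local densities, by work of Poonen--Stoll \cite{PS} and Bright--Browning--Loughran \cite{BBL}.

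The local density at $p$ has often turned out to be a rational function of $p$, at least after discarding finitely many primes and sorting the rest into congruence classes. Bhargava--Cremona--Fisher proved this for plane cubics and for the curves $y^2=f(x,z)$ with $f$ quartic \cite{BCFcubic,BCFquartic}. Bhargava--Cremona--Fisher--Gajovi\'c \cite{BCFG} proved it for polynomials in one variable of any degree, and Keyes--Kobin \cite{KK} recently proved it for generalized Fermat equations with any exponents. In this article we determine exactly when it holds for superelliptic curves.

Fix $m\ge2$ and a positive multiple $d$ of $m$, and consider the curves
\[
C_f\colon y^m=f(x,z)=\sum_{i=0}^d c_ix^iz^{d-i}
\]
in the weighted projective plane $\mathbb P(1,d/m,1)$. Let $\rho_{m,d}(p)$ be the Haar measure of the set of $(c_i)\in\Z_p^{d+1}$ with $C_f(\Q_p)\neq\emptyset$. Let $\rho_{m,d}(\infty)$ be the probability of a real point when the $c_i$ are uniform in $[-1,1]$. Let $\rho_{m,d}$ be the natural density of the integral forms, ordered by $\max|c_i|$, for which $C_f$ is everywhere locally soluble.

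Beneish and Keyes \cite{BK} proved that for $(m,d)\ne(2,2)$,
\begin{equation}\label{eq:product}
\rho_{m,d}=\rho_{m,d}(\infty)\prod_p\rho_{m,d}(p)>0,
\end{equation}
and they gave bounds for the factors. For the single pair $(m,d)=(3,6)$ they computed the factors exactly: for large $p$ these are given by two rational functions, one for each nonzero class modulo $3$. They also point out that the independence arguments in their computation break down once $d\ge8$.

We say that $\rho_{m,d}(p)$ is \emph{piecewise rational} if there is a finite set $\mathcal R\subset\C(t)$ such that every sufficiently large prime $p$ satisfies $\rho_{m,d}(p)=R(p)$ for some $R\in\mathcal R$. We impose no condition on how $R$ depends on $p$. Our main result is a complete classification.

\begin{theorem}\label{thm:main}
The density $\rho_{m,d}(p)$ is piecewise rational if and only if $m$ is prime or $d\le10$. More precisely:
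\begin{enumerate}[(a)]
\item Let $e\mid m$, and suppose that $m$ is prime, or $d\le10$, or $e=1$. There is an effectively computable $R_e\in\Q(t)$ such that $\rho_{m,d}(p)=R_e(p)$ for all primes $p\nmid m$ with $\gcd(m,p-1)=e$ and
\begin{equation}\label{eq:large}
p>\max\{d/2,\ (e-1)^2d^2\}.
\end{equation}
\item Suppose that $m$ is composite and $d>10$, and let $\ell$ be the least prime factor of $m$. Then $\rho_{m,d}(p)$ is not piecewise rational, even on the primes with $\gcd(m,p-1)=\ell$.
\end{enumerate}
\end{theorem}

We prove (b) by finding the largest part of $\rho_{m,d}(p)$ that is not a rational function. It is built from Jacobi sums when $m$ is odd, and from traces of Hecke operators when $m$ is even. For instance, let $a(p)$ be the $p$-th coefficient of the weight $6$ cusp form $\eta(2z)^{12}$, so that $a(p)$ typically has size $p^{5/2}$. There is a rational function $R$ such that
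\begin{equation}\label{eq:412}
\rho_{4,12}(p)=R(p)-\frac{a(p)}{3072\,p^{43}}+O(p^{-41})\qquad\text{for }p\equiv3\pmod 4.
\end{equation}

Both parts rest on Proposition \ref{prop:recursion}, which computes $\rho_{m,d}(p)$ exactly for all $(m,d)$ and all $p\nmid m$. It also gives the leading term of $1-\rho_{m,d}(p)$.

\begin{theorem}\label{thm:asymp}
Fix $m$ and $d$, and put $e=\gcd(m,p-1)$. If $e>1$, let $\ell$ be the least prime factor of $e$. As $p\to\infty$,
\[
1-\rho_{m,d}(p)=\begin{cases}
\left(1-\frac1\ell+O(p^{-1})\right)p^{-d(1-1/\ell)},& e>1,\\[1ex]
\left(\sum_{i=0}^d\frac{(-1)^i}{i!}+O(p^{-1})\right)p^{-d-1},& e=1.
\end{cases}
\]
\end{theorem}

For $(m,d)=(3,6)$ this recovers the asymptotics $\frac23p^{-4}$ and $\frac{53}{144}p^{-7}$ of \cite{BK}.

Finally we let the degree grow. For odd prime $m$, it is shown in \cite{BK} that the limit points of $\rho_{m,d}$ lie between $0.83511$ and $1-2^{-9}$. We identify the limit for every $m$.

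\begin{theorem}\label{thm:limit}
Let $b_m(p)$ be the probability that, for a Haar-random $F\in\Z_p[[x]]$, the equation $y^m=F(x)$ has no solution in $p\Z_p\times\Q_p$. As $d\to\infty$ through multiples of $m$,
\[
\rho_{m,d}\longrightarrow\prod_p\left(1-b_m(p)^{p+1}\right).
\]
For $p\nmid m$, the number $b_m(p)$ is given by the series \eqref{eq:b}. If $m$ is an odd prime, the limit exceeds $0.91$.
\end{theorem}

\begin{remark}
Our recursion is modeled on the one used to count roots of $p$-adic polynomials in \cite{BCFG}, which builds on \cite{BGMR}. In addition we track a class in $\Q_p^\times/\Q_p^{\times m}$, and this is the source of the character sums. Work of Bhargava--Cremona--Fisher on hyperelliptic curves of higher genus is announced in \cite{BK}. We have not seen it, and we claim no priority for $m=2$. A failure of piecewise rationality for zeta functions of groups was found by du Sautoy \cite{dS}.
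\end{remark}

\begin{remark}
The recursion does not cover the primes dividing $m$. We have not optimized \eqref{eq:large}, and for $(3,6)$ with $e=3$ the range $p>43$ of \cite{BK} is better. In the situation of Theorem \ref{thm:main}(b), we do not decide which individual values $e\notin\{1,\ell\}$ give a rational function.
\end{remark}

In Section \ref{sec:formula} we establish the recursion and deduce Theorem \ref{thm:asymp}. In Section \ref{sec:rational} we expand the recursion in characters and prove Theorem \ref{thm:main}(a). Theorem \ref{thm:main}(b) is proved in Section \ref{sec:nonrational}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

\section{An exact formula for the local densities}\label{sec:formula}

\subsection{Setup}

Until Section \ref{sec:limit} we assume that $p\nmid m$, so that every element of $1+p\Z_p$ is an $m$-th power. We put $e=\gcd(m,p-1)$. Implied constants depend only on $m$ and $d$. A polynomial $F$ is \emph{insoluble on} a set $U$ if $y^m=F(x)$ has no solution with $x\in U$ and $y\in\Q_p$.

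\begin{definition}
Let $n\ge0$, $s\in\Z$ and $u\in\Z_p^\times$. For a random monic $g\in\Z_p[x]$ of degree $n$, let $\alpha_n(s,u)$ be the probability that $p^sug$ is insoluble on $\Z_p$. For a random monic $g$ of degree $n$ with $g\equiv x^n\pmod p$, let $\beta_n(s,u)$ be the probability that $p^sug$ is insoluble on $p\Z_p$.
\end{definition}

These numbers depend only on $s$ modulo $m$ and on the class of $u$ in $\F_p^\times/\F_p^{\times m}$. We regard $u$ as an element of $\F_p^\times$ and write
\[
\alpha_n(s,u)=\sum_\chi\alpha_n^\chi(s)\chi(u),\qquad \beta_n(s,u)=\sum_\chi\beta_n^\chi(s)\chi(u),
\]
where $\chi$ runs over the $e$ characters of $\F_p^\times$ with $\chi^m=1$. Thus $\alpha_n^1(s)$ and $\beta_n^1(s)$ are the averages over $u$. From the definition,
\begin{equation}\label{eq:initial}
\alpha_0(s,u)=\beta_0(s,u)=\begin{cases}0,& m\mid s\text{ and }u\in\F_p^{\times m},\\1,&\text{otherwise},\end{cases}
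\qquad \alpha_1=\beta_1=0.
\end{equation}
For nonzero $g\in\F_p[x]$ and $a\in\F_p$, let $n_a=n_a(g)$ be the order of vanishing of $g$ at $a$, and let $g^*(a)$ be the value at $a$ of $g/(x-a)^{n_a}$.

We use the following standard form of Hensel's lemma; compare \cite[\S2]{BCFG}.

\begin{lemma}\label{lem:hensel}
\begin{enumerate}[(a)]
\item Let $\bar g,\bar h\in\F_p[x]$ be nonzero and coprime, with $\bar g$ monic of degree $k$ and $\deg\bar h\le k'$. A uniformly random lift of $\bar g\bar h$ of degree at most $k+k'$ factors uniquely as $gh$, where $g$ is a monic lift of $\bar g$ and $h$ is a lift of $\bar h$ of degree at most $k'$. The factors are independent and uniformly distributed. The same holds if all the polynomials and lifts are required to be monic.
\item Let $F=\sum c_ix^i\in\Z_p[x]$, where $c_k\in\Z_p^\times$ and the $c_i\in p\Z_p$ with $i>k$ are fixed, and $c_0,\dots,c_{k-1}$ are independent and uniform in $\Z_p$. Then $F=gh$, where $h\equiv c_k\pmod p$ and $g$ is a uniformly random monic polynomial of degree $k$.
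\end{enumerate}
\end{lemma}

\begin{proof}
The factorizations exist and are unique modulo every power of $p$. In (a), multiplication is therefore a bijection modulo every power of $p$, and so it preserves measure. In (b), each monic $g$ of degree $k$ divides $F$ for exactly one choice of $c_0,\dots,c_{k-1}$, again modulo every power of $p$, and the same reasoning applies.
\end{proof}

\subsection{The recursion}

\begin{proposition}\label{prop:recursion}
For every $p\nmid m$ we have
\begin{align}
\alpha_n(s,u)&=p^{-n}\sum_{\substack{g\in\F_p[x]\text{ monic}\\ \deg g=n}}\ \prod_{a\in\F_p}\beta_{n_a}\bigl(s,ug^*(a)\bigr),\label{eq:alpha}\\
\beta_n(s,u)&=p^{-\binom n2}\alpha_n(s+n,u)+(p-1)\sum_{0\le k<i<n}p^{k-\binom{i+1}2}\alpha_k^1(s+i),\label{eq:beta}\\
1-\rho_{m,d}(p)&=\frac1{1-p^{-m(d+1)}}\sum_{s=0}^{m-1}\sum_{n=0}^d\sum_{u\in\F_p^\times}p^{n-(s+1)(d+1)}\alpha_n(s,u)\beta_{d-n}(s,u).\label{eq:rho}
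\end{align}
Equations \eqref{eq:initial}--\eqref{eq:beta} determine all the $\alpha_n$ and $\beta_n$.
\end{proposition}

\begin{proof}
Take a random monic lift of $g\in\F_p[x]$. By Lemma \ref{lem:hensel}(a), its factors lifting the $(x-a)^{n_a}$ are independent and uniform. On $a+p\Z_p$, the product of the factors other than the one belonging to $a$ is congruent to $g^*(a)$. This gives \eqref{eq:alpha}.

Next let $g\equiv x^n$ be random. Then $g(px)=p^nx^n+\sum_{k<n}p^{k+1}b_kx^k$, with the $b_k$ independent and uniform in $\Z_p$. For $1\le i\le n$, this is divisible by $p^i$ with probability $p^{-\binom i2}$. Given that event, $G=p^{-i}g(px)$ has independent coefficients, and those of degree less than $i$ are uniform in $\Z_p$. If $i=n$, then $G$ is a random monic polynomial, which gives the first term of \eqref{eq:beta}. If $i<n$, the other coefficients of $G$ are divisible by $p$. So for $k<i$, the reduction of $G$ has degree $k$ and a prescribed leading coefficient with conditional probability $p^{k-i}$. Applying Lemma \ref{lem:hensel}(b) and summing over that coefficient gives the remaining terms.

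For $s\ge0$, the probability that $f=p^sf_0$, with $\bar f_0(x,1)$ of degree $n$ and leading coefficient $u$, is $p^{n-(s+1)(d+1)}$. Given this, Lemma \ref{lem:hensel}(a) yields $f_0=gh$ for independent forms $g,h$ of degrees $n,d-n$. Here $g(x,1)$ is a random monic polynomial and $h$ is a random lift of $uz^{d-n}$. At the points $(x,1)$ with $x\in\Z_p$ we have $h\equiv u$. At the points $(1,z)$ with $z\in p\Z_p$ we have $g\equiv1$. These points represent $\mathbb P^1(\Q_p)$, so the conditional probability that $C_f(\Q_p)=\emptyset$ is $\alpha_n(s,u)\beta_{d-n}(s,u)$. Summing over $s$, $n$ and $u$ gives \eqref{eq:rho}.

Finally let $n\ge2$. Separating the polynomials $(x-a)^n$ in \eqref{eq:alpha} gives
\begin{equation}\label{eq:split}
\alpha_n(s,u)=\delta\,p^{1-n}\beta_n(s,u)+A_n(s,u),\qquad \delta=\prod_{c\in\F_p^\times}\beta_0(s,uc^n)\in\{0,1\},
\end{equation}
where $A_n$ involves only the $\beta_k$ with $k<n$. With \eqref{eq:beta}, this expresses $\beta_n(s,u)$ as $0$ or $p^{1-\binom{n+1}2}$ times $\beta_n(s+n,u)$, plus terms of lower degree. Iterating $m$ times gives a linear equation that determines $\beta_n(s,u)$.
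\end{proof}

The term $(k,i)=(0,1)$ of \eqref{eq:beta} shows that
\begin{equation}\label{eq:eisenstein}
\beta_n(s,u)=1+O(p^{-1})\qquad\text{if $2\le n\le d$ and $m\nmid s+1$.}
\end{equation}

\begin{lemma}\label{lem:support}
The numbers $\alpha_n(s,u)$ and $\beta_n(s,u)$ depend on $u$ only modulo $\gcd(e,n,s)$-th powers. Equivalently, $\alpha_n^\chi(s)=\beta_n^\chi(s)=0$ unless $\chi^n=\chi^s=1$.
\end{lemma}

\begin{proof}
Let $c$ be a unit. The substitution $g(x)\mapsto c^{-n}g(cx)$ gives invariance under $u\mapsto uc^n$. It follows that the functions $\alpha_n(s,uc^s)$ and $\beta_n(s,uc^s)$ also satisfy \eqref{eq:initial}--\eqref{eq:beta}. By uniqueness they equal $\alpha_n(s,u)$ and $\beta_n(s,u)$.
\end{proof}

\subsection{Large primes}

For monic $g\in\F_p[x]$, let $\tau(g)$ be the largest divisor $\tau$ of $e$ such that $g$ is a $\tau$-th power.

\begin{lemma}\label{lem:weil}
Suppose that $p$ satisfies \eqref{eq:large} and $n\le d$. Then
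\begin{equation}\label{eq:alpha0}
\alpha_n(0,u)=p^{-n}\sum_g\ \prod_{g(a)=0}\beta_{n_a}\bigl(0,ug^*(a)\bigr),
\end{equation}
where $g$ runs over the monic polynomials of degree $n$ for which $u$ is not a $\tau(g)$-th power.
\end{lemma}

\begin{proof}
If $u$ is not a $\tau(g)$-th power, then no nonzero value of $ug$ is an $m$-th power, so the factors of \eqref{eq:alpha} with $g(a)\ne0$ equal $1$. Suppose that $u$ is a $\tau(g)$-th power. We must find a vanishing factor. If $e=1$, we take any $a$ with $n_a\le1$, which exists because $2p>d$.

Let $e>1$, and consider $\sum_{g(a)\ne0}\chi(ug(a))$. If $\chi^{\tau(g)}=1$, this sum is at least $p-d$. Otherwise it has absolute value at most $(d-1)\sqrt p$, by Weil's bound \cite[Theorem 11.23]{IK}. Summing over $\chi$ gives
\[
e\cdot\#\{a: ug(a)\in\F_p^{\times m}\}\ge p-d-(e-1)(d-1)\sqrt p>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
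The terms of \eqref{eq:rho} with a given $s$ contribute $O(p^{-s(d+1)})$. Suppose that $e>1$. By \eqref{eq:alpha0}, we have $p^n\alpha_n(0,u)\ll p^{d/\ell-1}$ for $n<d$. In degree $d$, there are $p^{d/\ell}+O(p^{d/\ell-1})$ polynomials with $\tau(g)=\ell$ and $O(p^{d/\ell-1})$ with $\tau(g)>\ell$. A proportion $1-1/\ell$ of the $u$ are not $\ell$-th powers, so \eqref{eq:eisenstein} gives the result.

If $e=1$, the terms with $s=0$ vanish, and the main term has $s=1$ and $n=d$. Up to $O(p^{-1})$, the number $\alpha_d(1,u)$ is the proportion of monic polynomials of degree $d$ with no root in $\F_p$. By inclusion--exclusion this proportion is $\sum_{i=0}^d(-1)^i\binom pi p^{-i}$.
\end{proof}

\section{The density is rational when \texorpdfstring{$m$}{m} is prime or \texorpdfstring{$d\le10$}{d is at most 10}}\label{sec:rational}

\subsection{Expanding in characters}

Suppose that $m\nmid s$, and that $\gcd(e,s)$ is either $1$ or a prime $\ell$. Then $\beta_0(s,u)=1$, so only the roots of $g$ matter in \eqref{eq:alpha}. Expand the factor at each root in characters and multiply out. Call a root \emph{marked} if a nontrivial character is chosen there.

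Let the marked roots be $a_1,\dots,a_j$, with multiplicities $m_1,\dots,m_j$ and characters $\chi_1,\dots,\chi_j$. By Lemma \ref{lem:support}, we may assume that each $\chi_i$ has order $\ell$ and that $\ell\mid m_i$. If $\gcd(e,s)=1$, only $j=0$ occurs. Put
\[
\chi=\prod_i\chi_i,\qquad N=n-\sum_i m_i,\qquad \psi(h)=\prod_i\chi_i(h(a_i)),
\]
so that $\psi$ is a Dirichlet character of $\F_p[x]$. If $g=h\prod(x-a_i)^{m_i}$, then $\prod\chi_i(g^*(a_i))=\psi(h)$. Hence
\begin{equation}\label{eq:expansion}
\alpha_n(s,u)=\sum_{j\ge0}\ \sum_{(m_i,\chi_i)_{i\le j}}\frac{\chi(u)}{j!\,p^n}\prod_{i=1}^j\beta_{m_i}^{\chi_i}(s)\sum_{\substack{a_1,\dots,a_j\in\F_p\\ \text{distinct}}}[t^N]Z_\psi(t),
\end{equation}
where $[t^N]$ extracts a coefficient and
\[
Z_\psi(t)=\sum_{h\text{ monic}}\psi(h)\,t^{\deg h}\prod_{b\in\F_p}\beta^1_{n_b(h)}(s).
\]
Comparing Euler products with $L(t,\psi)=\sum_{h\text{ monic}}\psi(h)t^{\deg h}$ gives
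\begin{equation}\label{eq:Z}
Z_\psi(t)=L(t,\psi)\prod_{b\in\F_p}B_s\bigl(\psi(x-b)t\bigr),\qquad B_s(t)=(1-t)\sum_{k\ge0}\beta_k^1(s)t^k.
\end{equation}

Put $r=j$ if $\chi=1$ and $r=j+1$ otherwise. This is the number of points of $\mathbb P^1$ at which $\psi$ ramifies. For $j\ge1$, Weil's theorem (see \cite[Chapter 9]{Rosen}) gives
\begin{equation}\label{eq:L}
L(t,\psi)=(1-t)^{j+1-r}\prod_{i=1}^{r-2}(1-\omega_it),\qquad|\omega_i|=\sqrt p.
\end{equation}

By a \emph{term} of \eqref{eq:expansion} we mean the summand attached to one tuple $(m_i,\chi_i)_{i\le j}$. The terms with $\chi^n\ne1$ sum to zero by Lemma \ref{lem:support}, and we discard them from now on.

\begin{definition}
A term is \textbf{elementary} if $r\le2$, or $N\le1$, or $N=\ell=2$. Otherwise it is \textbf{essential}. We also set
\[
(j_0,n_1)=\begin{cases}(3,10),&\ell=2,\\(2,3\ell),&\ell>2.\end{cases}
\]
\end{definition}

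\begin{lemma}\label{lem:elementary}
\begin{enumerate}[(a)]
\item In an elementary term, the sum over $a_1,\dots,a_j$ is a polynomial in $p$ and the $\beta_k^1(s)$, with coefficients independent of $p$. This remains true if the $\beta_k^1(s)$ with $k\ge2$ are replaced by indeterminates.
\item An essential term has $j\ge j_0$ and $n\ge n_1$. If $\chi=1$, both inequalities are strict.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $P(t)=\prod_{\zeta^\ell=1}B_s(\zeta t)^{(p-1)/\ell}$. If $r\le2$, then $j=0$, or $j=1$, or $j=2$ and $\chi_2=\chi_1^{-1}$. In these three cases $Z_\psi(t)$ equals
\[
\frac{B_s(t)^p}{1-pt},\qquad P(t),\qquad\frac{(1-t)P(t)}{B_s(t)},
\]
respectively. For the last one, note that $(a_1-b)/(a_2-b)$ takes each value other than $0$ and $1$ exactly once as $b$ runs over $\F_p\setminus\{a_1,a_2\}$. The coefficients of these series have the required form.

If $N\le1$, we use $Z_\psi(t)=1+O(t^2)$. Suppose that $N=\ell=2$, and sum over the $a_i$ with $h$ fixed. If $h$ has two distinct roots in $\F_p$, it contributes $0$. Each $h=(x-b)^2$ contributes $(p-1)\cdots(p-j)\beta_2^1(s)$. Each of the $\binom p2$ irreducible $h$ takes a square value at $(p-1)/2$ points and a nonsquare value at $(p+1)/2$ points. Its contribution is $j!\,[y^j](1+y)^{(p-1)/2}(1-y)^{(p+1)/2}$, a polynomial in $p$.

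(b) We have $r\ge3$, and $r$ is even if $\ell=2$. So $r\ge j_0+1$, which gives the claims about $j$. If $\chi\ne1$, then $\ell$ divides $n$ and hence $N$. In that case $n\ge6+4$ for $\ell=2$, and $n\ge2\ell+\ell$ for $\ell>2$. If $\chi=1$, then $n\ge8+3$ for $\ell=2$, and $n\ge3\ell+2$ for $\ell>2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}(a)}

Fix $e$. For each prime under consideration choose a primitive root, and use it to identify $\F_p^\times/\F_p^{\times m}$ with $\Z/e\Z$. Call a quantity \emph{uniform} if it is the value at $p$ of an element of $\C(t)$ that does not depend on $p$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
We show by induction on $n$ that $\alpha_n(s,u)$ and $\beta_n(s,u)$ are uniform for $n<d$. For $n=d$ we show that they are uniform when $m\mid s$, and that their averages over $u$ are uniform when $m\nmid s$. This is all that \eqref{eq:rho} requires, because $\alpha_0=\beta_0=1$ when $m\nmid s$.

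By \eqref{eq:beta} and \eqref{eq:split}, it suffices to prove the corresponding statement for $A_n(s,u)$. For $n=d$, this reduction uses that $s+d\equiv s\pmod m$, and that $\delta=1$ when $m\nmid s$.

\emph{Suppose that $m\nmid s$.} If $\gcd(e,s)=1$, then \eqref{eq:expansion} has a single term, which is elementary. This is always the case when $m$ is prime or $e=1$, so we may now assume that $d\le10$. If $\gcd(e,s)$ is a prime $\ell$, then $\ell\mid d$ forces $d\le n_1$. By Lemma \ref{lem:elementary}(b), all the terms that we need are elementary, and Lemma \ref{lem:elementary}(a) applies.

Otherwise $\gcd(e,s)$ is a composite proper divisor of $d$, so it equals $4$ and $m=d=8$. We expand in characters as before, and discard the terms with $\chi^n\ne1$. The terms in which every marked root has a quadratic character are as in \eqref{eq:expansion} with $\ell=2$, and they are elementary. A root with a quartic character has multiplicity divisible by $4$. If there is such a root and $n<8$, then $\chi$ is quartic, so $n=4$ and $g=(x-a)^4$. If there is such a root, $n=8$ and $\chi=1$, then $g=(x-a)^4(x-b)^4$. In both cases $g^*$ is a fourth power at every root, so the sum over $g$ just counts these polynomials.

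\emph{Suppose that $m\mid s$.} We use \eqref{eq:alpha0}, in which every $g$ has $\tau(g)>1$. Call $g$ \emph{plain} if $\gcd(e,n_a)=\tau(g)$ for each root $a\in\F_p$. Since $g^*(a)$ is a $\tau(g)$-th power, Lemma \ref{lem:support} shows that a plain $g$ contributes $\prod_{g(a)=0}\beta_{n_a}(0,u)$. This product, the value $\tau(g)$, and plainness all depend only on the degrees and multiplicities of the irreducible factors of $g$. The number of $g$ with given degrees and multiplicities is a polynomial in $p$.

If $g$ is not plain, then some $\gcd(e,n_a)$ is a proper multiple of $\tau(g)$, and so is composite. Also $g\ne(x-a)^{n_a}$, so $n_a<d$. Under our hypotheses this forces $d=8$, $n_a=4$ and $\tau(g)=2$. Thus $g=(x-a)^4h^2$, with $h$ monic and squarefree of degree $1$ or $2$, and $h(a)\ne0$. The contribution of $g$ depends only on the factorization type of $h$ and on the Legendre symbol of $h(a)$. For fixed $h$, these symbols sum over $a$ to $1-\deg h$. So the number of $g$ of each kind is again a polynomial in $p$.

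This completes the induction, and every step is effective. If some prime $p\nmid m$ has $\gcd(m,p-1)=e$, then infinitely many do, and $\rho_{m,d}(p)\in\Q$ for all of them by Proposition \ref{prop:recursion}. Hence the resulting rational function lies in $\Q(t)$.
\end{proof}

\begin{example}[$m$ prime]
For prime $m$ and $p$ satisfying \eqref{eq:large}, equation \eqref{eq:alpha} takes a closed form in degrees up to $d$:
\begin{align*}
p^n\alpha_n(s,u)&=[t^n]\frac{(1-t)^p}{1-pt}\Bigl(\sum_k\beta_k(s,u)t^k\Bigr)^p&&\text{if }m\nmid s,\\
p^{mn}\alpha_{mn}(0,u)&=[t^n]\frac{(1-t)^p}{1-pt}\Bigl(\sum_k\beta_{mk}(0,u)t^k\Bigr)^p&&\text{if }u\notin\F_p^{\times m}.
\end{align*}
All other $\alpha_n(0,u)$ vanish. For $m=3$ and a noncube $u$, we obtain
\[
1-\beta_3(0,u)=\frac{p^3+p+1}{p^4+p^3+p^2+p+1},\quad 1-\beta_2(1,u)=\frac1p,\quad 1-\beta_2(2,u)=\frac{2p^3+p^2-3p+6}{6p^3}.
\]
These agree with the probabilities called $\alpha$, $\tau_2$ and $\theta_2$ in \cite{BK}.
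\end{example}

\section{The density is not rational in the remaining cases}\label{sec:nonrational}

The essential terms contain character sums that are not polynomials in $p$, and we must show that they do not cancel in $\rho_{m,d}(p)$. We estimate these terms in \S\ref{sec:intermediate}. In \S\ref{sec:dominant} we show that one of their contributions is larger than all the others. In \S\ref{sec:finish} we show that this contribution is incompatible with piecewise rationality.

\subsection{Setup}

Let $m$ be composite with least prime factor $\ell$, and let $d>10$, so that $d\ge12$. Throughout this section, $p$ lies in the set $\PP$ of sufficiently large primes with $e=\ell$. This set is infinite by Dirichlet's theorem. If $\ell=2$, it contains all large $p\equiv-1\pmod m$. If $\ell>2$, it contains all large $p$ that are $1+\ell$ modulo the $\ell$-part of $m$ and $-1$ modulo the rest of $m$.

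Call $u$ a \emph{nonresidue} if it is not an $\ell$-th power. Equation \eqref{eq:alpha0} now reads
\begin{equation}\label{eq:alpha0l}
\alpha_n(0,u)=\begin{cases}\displaystyle p^{-n}\sum_{\substack{h\text{ monic}\\ \deg h=n/\ell}}\ \prod_{h(a)=0}\beta_{\ell n_a(h)}(0,u),&\ell\mid n\text{ and $u$ is a nonresidue},\\[1ex] 0,&\text{otherwise.}\end{cases}
\end{equation}

Call an integer $s$ \emph{active} if $\ell\mid s$ and $m\nmid s$. Let $\up s$ be the least nonnegative residue of $-s$ modulo $m$, and put
\[
\gamma=\frac{\ell+1}2-\frac1\ell,\qquad\mu(s)=\frac\ell2-1+\gamma\up s.
\]
Let $n_0$ be the least active integer with $n_0\ge n_1$. Then $n_0=n_1$, unless $m\in\{9,10\}$, in which case $n_0=12$ and $d\ge18$. If $m$ is odd and $m\ne9$, then $m\ge5\ell$. One checks directly that
\begin{equation}\label{eq:numerics}
d\ge n_0,\qquad n_0-n_1\le3,\qquad j_0\gamma\le\frac{n_1-1}2,\qquad\mu(s)\ge\frac\ell2-1+\ell\gamma\ge2\quad(s\text{ active}).
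\end{equation}

For active $s$, let $\E_n(s,u)=\sum_\chi\E_n^\chi(s)\chi(u)$ be the sum of the essential terms of \eqref{eq:expansion}. For other $s$, put $\E_n(s,u)=0$.

Finally we define the character sums that will appear. Let $N\ge3$ be a multiple of $\ell$. If $\ell>2$, put $\epsilon=\frac12$ and
\[
\Phi_N(p)=\frac{1-N}{N!}\sum_{\chi_1,\chi_2}\left(\frac{-J(\chi_1,\chi_2)}{\sqrt p}\right)^N,\qquad J(\chi_1,\chi_2)=\sum_{b\in\F_p}\chi_1(b)\chi_2(1-b),
\]
where $\chi_1,\chi_2$ run over the characters of order $\ell$ with $\chi_1\chi_2\ne1$. If $\ell=2$, put $\epsilon=1$ and
\[
\Phi_N(p)=\frac1p\sum_{\lambda\in\F_p\setminus\{0,1\}}H_N\!\left(\frac{a_\lambda}{\sqrt p}\right),\qquad H_N(x)=[T^N](1-xT+T^2)\exp\!\left(xT+\frac{T^2}2\right),
\]
where $a_\lambda$ is the trace of Frobenius on $y^2=x(x-1)(x-\lambda)$. The polynomial $H_N$ is even, of degree $N$, with leading coefficient $(1-N)/N!$. In both cases $\Phi_N(p)$ is bounded.

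\subsection{Intermediate results}\label{sec:intermediate}

\begin{lemma}\label{lem:fourier}
Let $s$ be active and $\chi\ne1$. Then $\beta_n^\chi(s)\ll p^{-\gamma\up s}$ for $n\le d$, and
\[
\beta_\ell^\chi(s)=-\frac1\ell\,p^{-\gamma\up s}\bigl(1+O(p^{-1})\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is a positive multiple of $\ell$. Then $\binom n2+\ell-1\ge\gamma n$, with equality for $n=\ell$. By \eqref{eq:beta}, we have $\beta_n^\chi(s)=p^{-\binom n2}\alpha_n^\chi(s+n)$.

If $s+n$ is active, then only polynomials with a marked root contribute to $\alpha_n^\chi(s+n)$, and their proportion is at most $p^{1-\ell}$. Hence
\[
\alpha_n^\chi(s+n)\ll p^{1-\ell}\max_{k\le n,\ \chi'\ne1}|\beta_k^{\chi'}(s+n)|.
\]
If $m\mid s+n$, then \eqref{eq:alpha0l} gives $\alpha_n^\chi(s+n)\ll p^{1-\ell}$. In either case $\beta_n^\chi(s)\ll p^{-\gamma n}$, which suffices when $n\ge\up s$. When $n<\up s$ we have $\up{s+n}=\up s-n$, and the bound follows by induction on $\up s$.

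Now let $n=\ell$. For active $s'$ we have $\alpha_\ell^\chi(s')=p^{1-\ell}\beta_\ell^\chi(s')$. By \eqref{eq:alpha0l} and \eqref{eq:eisenstein}, we have $\alpha_\ell^\chi(0)=p^{1-\ell}(-1/\ell+O(p^{-1}))$. Passing from $s$ to the next multiple of $m$ takes $\up s/\ell$ steps, and each contributes a factor $p^{-\ell\gamma}$.
\end{proof}

\begin{lemma}\label{lem:essential}
Let $s$ be active and $n\le d$.
\begin{enumerate}[(a)]
\item We have $\E_n(s,u)\ll p^{-n/2-j_0\mu(s)}$ and $\E_n^1(s)\ll p^{-n/2-(j_0+1)\mu(s)}$.
\item Suppose that $\ell\mid n$, that $j\in\{j_0,j_0+1\}$, and that $N=n-j\ell\ge3$. Then
\[
\frac{(-1/\ell)^j}{j!}\,p^{-n/2-j\mu(s)}\bigl(\Phi_N(p)+O(p^{-\epsilon})\bigr)=\begin{cases}\sum_{\chi\ne1}\E_n^\chi(s),&j=j_0,\\ \E_n^1(s),&j=j_0+1.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\log B_s(t)=\sum_{\nu\ge1}\theta_\nu t^\nu$. The $\theta_\nu$ with $\nu\le d$ are bounded, and $\theta_2=\beta_2^1(s)-\frac12=\frac12+O(p^{-1})$ by \eqref{eq:eisenstein}. The series $Z_\psi$ has no linear term. So for $j\ge1$, equations \eqref{eq:Z} and \eqref{eq:L} give
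\begin{equation}\label{eq:logZ}
\log Z_\psi\!\left(\frac T{\sqrt p}\right)=\sum_{\nu\ge2}\frac{T^\nu}{p^{\nu/2}}\left(-\frac{j+1-r}\nu-\frac1\nu\sum_i\omega_i^\nu+\theta_\nu\sum_{b\in\F_p}\psi(x-b)^\nu\right).
\end{equation}
The coefficients up to degree $d$ are bounded, and hence $[t^N]Z_\psi\ll p^{N/2}$. By Lemma \ref{lem:fourier}, a term with $j\ge1$ marked roots is therefore
\[
\ll p^{-n}\,p^{-j\gamma\up s}\,p^j\,p^{(n-j\ell)/2}=p^{-n/2-j\mu(s)},
\]
with a further saving of $p^{-\ell/2}$ if some $m_i>\ell$. Together with Lemma \ref{lem:elementary}(b), this proves (a). It also shows that in (b) we need only the terms with exactly $j$ marked roots, all of multiplicity $\ell$. These have $r=j_0+1$.

Let $\ell>2$. Then $r=3$, and there is one inverse root $\omega$. Compare linear coefficients in \eqref{eq:L}, and move the three ramified points to $0,1,\infty$. This shows that $\omega$ equals $-J(\chi_1,\chi_2)$ times an $\ell$-th root of unity. Since $\psi^2$ is nontrivial, we have $\sum_b\psi(x-b)^2\ll\sqrt p$. Putting $z=\omega/\sqrt p$, we obtain from \eqref{eq:logZ}, coefficient by coefficient,
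\[
Z_\psi(T/\sqrt p)=(1-zT)\exp(zT)+O(p^{-1/2}).
\]
The coefficient of $T^N$ in the main term is $(1-N)z^N/N!$.

Let $\ell=2$. Then $r=4$, and $\omega_1,\omega_2$ are the Frobenius eigenvalues of the genus one curve $y^2=\prod_i(a_i-x)$. Thus $\omega_1\omega_2=p$ and $\omega_1+\omega_2=\pm a_\lambda$, where $\lambda$ is the cross-ratio of the four ramified points. The sum $\sum_b\psi(x-b)^\nu$ equals $p-j$ for even $\nu$, and is $O(\sqrt p)$ for odd $\nu$. Putting $z=(\omega_1+\omega_2)/\sqrt p$, we obtain
\[
Z_\psi(T/\sqrt p)=(1-zT+T^2)\exp(zT+T^2/2)+O(p^{-1}).
\]
Each $\lambda\ne0,1$ arises from $p^{j-1}(1+O(p^{-1}))$ tuples $(a_1,\dots,a_j)$.

In both cases, the sum of $[t^N]Z_\psi$ over the $a_i$ and the $\chi_i$ is $p^{j+N/2}(\Phi_N(p)+O(p^{-\epsilon}))$. Lemma \ref{lem:fourier} now gives (b).
\end{proof}

\subsection{The dominant essential contribution}\label{sec:dominant}

\begin{proposition}\label{prop:dominant}
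There are a rational function $\wt\rho$, a constant $c\ne0$, a multiple $N\ge3$ of $\ell$, and $w\in\frac12\Z$ such that
\[
\rho_{m,d}(p)=\wt\rho(p)+c\,p^{-w}\bigl(\Phi_N(p)+O(p^{-\epsilon})\bigr)\qquad(p\in\PP).
\]
If $\ell=2$, then $w\in\Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: a rational model.} Consider the system formed by \eqref{eq:initial}, \eqref{eq:beta} and \eqref{eq:alpha0l}, together with \eqref{eq:expansion} for $m\nmid s$, and delete all the essential terms. In degree $n\ge2$, the unknowns of degree $n$ occur on the right-hand sides linearly, with coefficients $O(p^{-1})$. By induction on $n\le d$, the new system has a unique solution $\wt\alpha_n,\wt\beta_n$. This solution is bounded, because each polynomial $g$ has boundedly many markings. It satisfies \eqref{eq:eisenstein}, and it is uniform by Lemma \ref{lem:elementary}(a). Substituting it into \eqref{eq:rho} defines a rational function $\wt\rho$.

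Put $\Delta\alpha=\alpha-\wt\alpha$ and $\Delta\beta=\beta-\wt\beta$. Both vanish in degrees below $n_1$, by Lemma \ref{lem:elementary}(b). For the rest of the proof, $u$ and $u'$ range over the $\ell$ classes of $\F_p^\times/\F_p^{\times\ell}$.

Subtract the two systems, and telescope the product attached to each $g$ and each marking. The proportion of $g$ having a root of multiplicity $k$ is at most $p^{1-k}$. So we obtain
\begin{align}
\Delta\alpha_n(s,u)&=\E_n(s,u)+\sum_{n_1\le k\le n}\sum_{u'}O(p^{1-k})\,\Delta\beta_k(s,u'),\label{eq:da}\\
\Delta\beta_n(s,u)&=p^{-\binom n2}\Delta\alpha_n(s+n,u)+\sum_{n_1\le k<i<n}O\bigl(p^{-\binom i2}\bigr)\,\Delta\alpha_k^1(s+i).\label{eq:db}
\end{align}
In \eqref{eq:rho}, write $\alpha\beta-\wt\alpha\wt\beta=(\Delta\alpha)\beta+\wt\alpha(\Delta\beta)$ and apply \eqref{eq:da} once. This gives $\wt\rho(p)-\rho_{m,d}(p)=\Sigma_1+\Sigma_2$, where
\begin{align*}
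\Sigma_1&=\frac{p-1}{1-p^{-m(d+1)}}\sum_{s=0}^{m-1}\sum_{n=0}^d p^{n-(s+1)(d+1)}\sum_\chi\E_n^\chi(s)\beta_{d-n}^{\bar\chi}(s),\\
\Sigma_2&=\sum_{s=0}^{m-1}\sum_{n=n_1}^d\sum_u K(s,n,u)\,\Delta\beta_n(s,u).
\end{align*}
The coefficients satisfy $K(s,n,u)\ll p^{-v(s,n)}$, where
\[
v(0,n)=d-\frac{d-n}\ell-1,\qquad v(s,n)=s(d+1)+n-1\quad(s\ge1).
\]
For $s\ge1$ this follows from \eqref{eq:da}. For $s=0$ we use \eqref{eq:alpha0l} instead, and count the $h$ with a root of multiplicity $n/\ell$. That equation also shows that $K(0,n,u)=0$ unless $\ell\mid n$ and $u$ is a nonresidue. For a nonresidue $u$, we have more precisely
\begin{equation}\label{eq:K}
K(0,n_0,u)=\frac1\ell\,p^{-v(0,n_0)}\bigl(1+O(p^{-1})\bigr).
\end{equation}
Indeed, the class $u$ has $(p-1)/\ell$ elements. There are $p^{1+(d-n_0)/\ell}(1+O(p^{-1}))$ pairs $(h,a)$ with $h$ monic of degree $d/\ell$ and $n_a(h)=n_0/\ell$. For each pair, the other factors in the telescoped product are $1+O(p^{-1})$, by \eqref{eq:eisenstein}. The remaining summands of \eqref{eq:rho} contribute less by a factor $O(p^{-1})$.

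\smallskip
\emph{Step 2: the sum $\Sigma_1$.} Let $s$ be active, and put $V(s)=s(d+1)+d/2+(j_0+1)\mu(s)$. By Lemma \ref{lem:essential}(a), the summand with $\chi=1$ is $O(p^{-V(s)-(d-n)/2})$. It vanishes for $n=d-1$, since $\beta_1=0$. A summand with $\chi\ne1$ vanishes unless $n\le d-\ell$, and then it is $O(p^{-V(s)-1})$ by Lemmas \ref{lem:fourier} and \ref{lem:essential}(a).

For $0<s<m$, the function $V$ is linear with slope $d+1-(j_0+1)\gamma\ge1$. So the main term has $s=\ell$, $n=d$ and $\chi=1$. Put
\[
w_1=\ell(d+1)+\frac d2+(j_0+1)\mu(\ell),\qquad N_1=d-(j_0+1)\ell\ge4.
\]
Lemma \ref{lem:essential}(b) gives
\begin{equation}\label{eq:S1}
\Sigma_1=\frac{(-1/\ell)^{j_0+1}}{(j_0+1)!}\,p^{-w_1}\bigl(\Phi_{N_1}(p)+O(p^{-\epsilon})\bigr).
\end{equation}

\smallskip
\emph{Step 3: the sum $\Sigma_2$.} Put
\[
w_2=v(0,n_0)+\binom{n_0}2+\frac{n_0}2+j_0\mu(n_0),\qquad N_2=n_0-j_0\ell\ge3.
\]
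Substitute \eqref{eq:db} and \eqref{eq:da} alternately into $\Sigma_2$. Each round gains a factor $O(p^{-1})$. So after boundedly many rounds, the terms that still contain a $\Delta\beta$ add up to $O(p^{-w_2-1})$. We call the other terms \emph{chains}. Their number is bounded.

A chain starts at some $(s,n)$ and uses \eqref{eq:db} a number $\kappa\ge1$ of times. These steps increase $s$ by amounts $i_1,\dots,i_\kappa\ge n_1$, where $i_1\le n$. The chain ends with $\E_{n'}(S,u')$ or $\E_{n'}^1(S)$, where $n'\ge n_1$ and $S=s+\sum i_k$. We may assume that $S$ is active, and then $S\ge n_0$. By Lemma \ref{lem:essential}(a), the chain is $O(p^{-W})$ with
\[
W=v(s,n)+\sum_{k=1}^\kappa\binom{i_k}2+(\kappa-1)(n_1-1)+\frac{n'}2+j_0\mu(S).
\]

The \emph{main} chains are those with $s=0$, $\kappa=1$ and $n=n_0$. They have $i_1=S=n_0$, so they use the first term of \eqref{eq:db}. Their sum is
\[
\sum_uK(0,n_0,u)\,p^{-\binom{n_0}2}\E_{n_0}(n_0,u).
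\]
We claim that every other chain is $O(p^{-w_2-1})$. We will use two facts. Since $S+\up S$ is nondecreasing in $S$, we have
\begin{equation}\label{eq:mu}
\mu(S)\ge\mu(n_0)-\gamma(S-n_0).
\end{equation}
By \eqref{eq:numerics}, the function $\phi(i)=\binom i2-j_0\gamma i$ is nonnegative and increasing for $i\ge n_1$.

\begin{enumerate}[(i)]
\item \emph{Let $\kappa=1$, $s=0$ and $n>n_0$.} Then $n\ge n_0+\ell$, so $v(0,n)\ge v(0,n_0)+1$. The two facts give $\binom S2+j_0\mu(S)\ge\binom{n_0}2+j_0\mu(n_0)$. Hence $W\ge w_2+1+(n'-n_0)/2$. If the chain uses the first term of \eqref{eq:db}, then $n'=n>n_0$ and we are done. Otherwise it ends with $\E^1_{n'}(S)$. Lemma \ref{lem:essential}(a) then lets us increase $W$ by $\mu(S)\ge2$, which exceeds $(n_0-n_1)/2$.

\item \emph{Let $\kappa=1$ and $s\ge1$.} Every integer $x$ satisfies $\binom x2\ge\binom{n_0}2+n_0(x-n_0)$. Since $n\ge i_1$ and $d\ge n_0$, we get
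\[
v(s,n)+\binom{i_1}2\ge d+(s-1)(d+1)+\binom{i_1+1}2\ge d+\binom{n_0}2+n_0(S-n_0).
\]
With \eqref{eq:mu}, this gives
\[
W\ge d+\binom{n_0}2+\frac{n_1}2+j_0\mu(n_0)=w_2+1+\frac{d-n_0}\ell-\frac{n_0-n_1}2.
\]
This is at least $w_2+1$, because $(d-n_0)/\ell\ge2$ whenever $n_0\ne n_1$.

\item \emph{Let $\kappa\ge2$.} Suppose first that $n_0=n_1$. We have $v(s,n)-j_0\gamma s\ge v(0,n_0)$. This is clear for $s=0$, and for $s\ge1$ the left side is at least $d$. So by \eqref{eq:mu},
\[
W\ge v(0,n_0)+\sum_k\phi(i_k)+(n_1-1)+\frac{n_0}2+j_0\mu(n_0)+j_0\gamma n_0\ge w_2+n_1-1.
\]
If $m\in\{9,10\}$, we bound each summand of $W$ separately. For $m=9$,
\[
W\ge\left(\tfrac{2d}3+2\right)+72+8+\tfrac92+11,\qquad w_2=\tfrac{2d}3+96.
\]
For $m=10$,
\[
W\ge\left(\tfrac d2+4\right)+90+9+5+6,\qquad w_2=\tfrac d2+101.
\]
\end{enumerate}

This proves the claim. A nontrivial character sums to $-1$ over the nonresidue classes. So \eqref{eq:K} and Lemma \ref{lem:essential} give
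\begin{equation}\label{eq:S2}
\Sigma_2=\frac{(-1/\ell)^{j_0+1}}{j_0!}\,p^{-w_2}\bigl(\Phi_{N_2}(p)+O(p^{-\epsilon})\bigr).
\end{equation}

\smallskip
\emph{Step 4: the two exponents differ.} For even $m$ and for $m=9$, the definitions give the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
m&4&6&8&10&\text{even, }\ge12&9\\ \hline
w_1-w_2&2d-50&2d-42&2d-46&2d-67&2d+m-30&\frac{17}6d-\frac{123}2
\end{array}
\]
Each entry has absolute value at least $1$, because $m\mid d$. For the remaining odd $m$ we have $d\ge m\ge5\ell$, $n_0=3\ell$, $\mu(\ell)\ge\mu(3\ell)$ and $v(0,n_0)\le d$. Hence
\[
w_1-w_2\ge\ell(d+1)-\frac d2-\frac{9\ell^2}2+\mu(\ell)\ge\frac{\ell(\ell-3)}2+2.
\]
So $|w_1-w_2|\ge1$ in all cases, and one of \eqref{eq:S1} and \eqref{eq:S2} is absorbed by the error term of the other. The proposition follows with $w=\min(w_1,w_2)$. When $\ell=2$, both $w_1$ and $w_2$ are integers.
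\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}(b)}\label{sec:finish}

\begin{lemma}\label{lem:limitpoints}
Suppose that $\rho_{m,d}(p)=R(p)+p^{-w}(\Theta(p)+o(1))$ on $\PP$, where $R$ is a rational function, $w$ is real and $\Theta$ is bounded. If $\rho_{m,d}(p)$ is piecewise rational on $\PP$, then the sequence $\Theta(p)$ has finitely many limit points. If moreover $w\notin\Z$, then $\Theta(p)\to0$.
\end{lemma}

\begin{proof}
For each rational function $R'$, the quantity $t^w(R'(t)-R(t))$ has a limit in $\C\cup\{\infty\}$ as $t\to\infty$. If $w\notin\Z$, this limit is $0$ or $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) for odd $m$]
By Proposition \ref{prop:dominant} and Lemma \ref{lem:limitpoints}, it suffices to show that $\Phi_N(p)$ has infinitely many limit points on $\PP$.

For a prime $\mathfrak p\nmid\ell$ of $\Q(\zeta_\ell)$, let $\chi_{\mathfrak p}$ be the $\ell$-th power residue symbol. Let $a$, $b$ and $a+b$ be nonzero modulo $\ell$. By Weil \cite{Weil},
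\[
\Psi_{a,b}(\mathfrak p)=\left(-J(\chi_{\mathfrak p}^a,\chi_{\mathfrak p}^b)\big/\sqrt{\mathrm N\mathfrak p}\right)^N
\]
is a unitary Hecke character, whose infinite components are integral powers of $z/|z|$.

This character has infinite order. Indeed, if $\mathfrak p$ has degree one, then $J\bar J=p$ and $p$ is unramified. So $J$ and $\bar J$ generate coprime proper ideals, and $J^2/p=J/\bar J$ is not a root of unity.

If $\Psi_{a,b}/\Psi_{a',b'}$ has finite order, then it is trivial. Indeed, the quotient of the two Jacobi sums is then a root of unity in $\Q(\zeta_\ell)$. Both sums are congruent to $\mathrm N\mathfrak p-2\equiv-1$ modulo $1-\zeta_\ell$. So the quotient is an $\ell$-th root of unity, and $\ell\mid N$.

Let $\Gamma$ be the group of Hecke characters generated by the $\Psi_{a,b}$ and by the Dirichlet characters modulo $m$ composed with the norm. Let $G$ be its compact dual group. Each prime $\mathfrak p\nmid m$ defines a point of $G$. The group $\Gamma$ contains no character $\mathrm N^{it}$ with $t\ne0$. So by Hecke's equidistribution theorem \cite[Chapter XV]{Lang}, the primes of degree one are equidistributed in $G$. Among these primes, the condition $\gcd(m,\mathrm N\mathfrak p-1)=\ell$ selects a nonempty union of components of $G$.

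For $\mathfrak p$ above $p\in\PP$, the number $\Phi_N(p)$ is the value at $\mathfrak p$ of the function $\frac{1-N}{N!}\sum_{a,b}\Psi_{a,b}$ on $G$. We have shown that the distinct characters in this sum restrict to distinct nontrivial characters of the identity component. The function is therefore nonconstant on every component, and so takes infinitely many values there. Each value that it takes on a selected component is a limit point of $\Phi_N(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) for even $m$]
Define monic polynomials $U_\nu$ by $U_\nu(2\cos\vartheta)=\sin((\nu+1)\vartheta)/\sin\vartheta$. Write $H_N=\sum h_\nu U_\nu$, with $\nu$ even and $0\le\nu\le N$. Then $h_N=(1-N)/N!\ne0$. For odd $p$ and even $\nu\ge2$, the Eichler--Selberg trace formula in level $4$ takes the form
\begin{equation}\label{eq:trace}
\sum_{\lambda\in\F_p\setminus\{0,1\}}p^{\nu/2}U_\nu(a_\lambda/\sqrt p)=-3-\Tr\bigl(T_p\mid S_{\nu+2}(\Gamma_0(4))\bigr);
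\end{equation}
see \cite{FOP}, and \cite{Ahlgren} for $\nu=4$. Consequently
\[
\Phi_N(p)=h_0-p^{-1/2}\Theta(p)+O(p^{-1}),\qquad\Theta(p)=\sum_{\nu\ge2}h_\nu\,\frac{\Tr\bigl(T_p\mid S_{\nu+2}(\Gamma_0(4))\bigr)}{p^{(\nu+1)/2}}.
\]
Thus $\Theta(p)=\sum_Fc_F\lambda_F(p)$, a finite sum over the newforms $F$ of level dividing $4$ and trivial character. Here the $c_F$ are real, and the $\lambda_F(p)\in[-2,2]$ are the normalized Hecke eigenvalues. Since $N+2\ge6$, there is such a newform of weight $N+2$, and it has $c_F\ne0$.

Since $w\in\Z$, Proposition \ref{prop:dominant} gives a rational function $R$ with
\[
\rho_{m,d}(p)=R(p)-c\,p^{-w-1/2}\bigl(\Theta(p)+O(p^{-1/2})\bigr).
\]
If $\rho_{m,d}(p)$ were piecewise rational on $\PP$, then Lemma \ref{lem:limitpoints} would give $\Theta(p)\to0$ along the primes $p\equiv-1\pmod m$. We show that this is false.

Let $\xi$ be a Dirichlet character, and let $F,F'$ be two of our newforms. By Rankin--Selberg theory (see \cite[Chapter 5]{IK}), as $\sigma\to1^+$ the sum $\sum_p\lambda_F(p)\lambda_{F'}(p)\xi(p)p^{-\sigma}$ equals $\log\frac1{\sigma-1}+O(1)$ if $F'$ is the newform attached to the twist $F\otimes\xi$. Otherwise it is bounded. If $\xi$ is not principal, its conductor is divisible by an odd prime or by $4$. The level of the twisted newform is then divisible by an odd prime or by $16$ \cite[\S3]{AL}, so that newform is not $F'$. Orthogonality of the characters modulo $m$ now gives
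\[
\sum_{p\equiv-1\ (m)}\frac{\Theta(p)^2}{p^\sigma}=\frac{\sum_Fc_F^2}{\varphi(m)}\log\frac1{\sigma-1}+O(1).
\]
As $\sum c_F^2>0$, the sequence $\Theta(p)$ does not tend to $0$ along these primes.
\end{proof}

\begin{example}[$m=4$, $d=12$]
Here $w_1=40$, $w_2=66$, $N_1=4$ and $h_4=-\frac18$. The space $S_4(\Gamma_0(4))$ is zero, and $S_6(\Gamma_0(4))$ is spanned by $\eta(2z)^{12}$. So \eqref{eq:trace} gives $\Phi_4(p)=h_0+a(p)/(8p^3)+O(p^{-1})$. The constant in \eqref{eq:S1} is $1/384$, and \eqref{eq:412} follows.
\end{example}

\section{The limiting proportion}\label{sec:limit}

In this section $p$ may divide $m$.

\begin{lemma}\label{lem:locallimit}
For every prime $p$, we have $\rho_{m,d}(p)\to1-b_m(p)^{p+1}$ as $d\to\infty$. If $p\nmid m$, then
\begin{equation}\label{eq:b}
b_m(p)=\left(1-\frac1p\right)\sum_{n\ge0}p^{-n}\beta_n^1(0).
\end{equation}
\end{lemma}

\begin{proof}
Almost every $F\in\Z_p[[x]]$ has no multiple zero in $p\Z_p$. Indeed, $F'$ almost surely has finitely many zeros there, and then the constant term of $F$ need only avoid finitely many values. For such an $F$, solubility on $p\Z_p$ is determined by the class of $F$ modulo $(p,x)^M$ once $M$ is large. For if $F$ has a simple zero, that zero persists by Hensel's lemma. If $F$ has no zero, its valuation is bounded on $p\Z_p$, and $\Q_p^{\times m}$ is open. So the total measure $\varepsilon_M$ of the classes modulo $(p,x)^M$ that do not determine solubility tends to $0$.

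The curve $C_f$ has no $\Q_p$-point exactly when the $p+1$ polynomials $f(1,x)$ and $f(a+x,1)$, for $0\le a<p$, are all insoluble on $p\Z_p$. Consider the linear map that sends $f$ to these polynomials modulo $x^M$. Over $\F_p$, its kernel consists of the multiples of $(x^pz-xz^p)^M$. So the map is surjective when $d\ge M(p+1)$, and the $p+1$ truncations are then independent and uniform. Hence
\[
\bigl|1-\rho_{m,d}(p)-b_m(p)^{p+1}\bigr|\le(p+1)\varepsilon_M,
\]
which proves the first claim.

The reduction of $F$ has lowest term $ux^n$ with probability $p^{-n-1}$. In that case, Weierstrass preparation gives $F=gh$, where $g\equiv x^n$ is a monic polynomial and $h\equiv u$ on $p\Z_p$. The argument of Lemma \ref{lem:hensel}(b) shows that $g$ is uniformly distributed. This gives \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We take the limit in \eqref{eq:product}. If $m$ is odd, then $\rho_{m,d}(\infty)=1$. For even $m$ we use the theorem of Dembo--Poonen--Shao--Zeitouni \cite{DPSZ}: a polynomial of even degree $d$ with independent uniform coefficients in $[-1,1]$ has no real zero with probability $d^{-b+o(1)}$, for a constant $b>0$. Hence $\rho_{m,d}(\infty)\to1$.

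We control the large primes by the two kinds of estimate used in \cite[\S3]{BK}. Put $\theta=1-\frac1{2m}$ and let $p\nmid m$. The values of $f$ modulo $p$ at $\min(p,d)$ distinct points are independent and uniform, so $1-\rho_{m,d}(p)\le\theta^{\min(p,d)}$. If $p>m^2d^2$, the proof of Lemma \ref{lem:weil} shows that $C_f$ has a $\Q_p$-point unless $\bar f$ is a constant times a $\tau$-th power, for some divisor $\tau>1$ of $m$. In that range, therefore, $1-\rho_{m,d}(p)\le mp^{-d/2}$. For $P>m$ we obtain
\[
\sum_{p>P}\bigl(1-\rho_{m,d}(p)\bigr)\le\sum_{p>P}\theta^p+m^2d^2\theta^d+m\sum_{p>m^2d^2}p^{-d/2}.
\]
The right side tends to $0$ if we let $d\to\infty$ and then $P\to\infty$. With Lemma \ref{lem:locallimit}, this proves the limit formula.

Now let $m$ be an odd prime. For $p\ne m$, equation \eqref{eq:b} gives
\[
b_m(p)\le\left(1-\frac1p\right)\left(1-\frac1{\gcd(m,p-1)}\right)+\frac1{p^2}.
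\]
If $p=2km+1$, the right side is $1-(2k+1)/p+1/p^2$, so $b_m(p)^{p+1}\le\exp(-2k-1)$. For the other $p\ne m$ we have $b_m(p)^{p+1}\le p^{-2p-2}$. If $p=m$ and $F'(0)$ is a unit, then $F(p\Z_p)=F(0)+p\Z_p$ contains $F(0)^p$. So $b_m(m)\le1/m$. The limit is therefore at least
\[
1-\sum_{k\ge1}\exp(-2k-1)-\sum_pp^{-2p-2}-3^{-4}>1-0.058-0.016-0.013>0.91.\qedhere
\]
\end{proof}

\end{document}
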